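\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cost}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TV}{TV}

\title{Quantum Advantage in Decision Trees:\\ The Classical Cost of Measurement Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dimensions of the final projectors of a quantum query algorithm limit its advantage over classical decision trees. Grillo et al.\ showed that a single query gives an unbounded advantage only if these dimensions, measured by the order $r$ of the measurement, grow, and asked what happens with more queries. This paper determines the tradeoff. For every fixed $t$, the largest randomized complexity of an $N$-bit function computed with $t$ queries, order $r\le N$ and constant advantage is $N^{1-1/t}r^{1/(2t)}$ up to logarithmic factors. For one query and error $1/4$ it is $\Theta(\sqrt{r/\log r})$. We also improve two separations that place no restriction on the measurement. First, $2t$ queries with arbitrarily small constant error can require $\widetilde\Omega(N^{1-1/(2t)})$ randomized queries, where earlier constructions need $2^{O(t)}$ quantum queries. Second, extremal Forrelation, which one quantum query solves exactly, requires $\Omega(N^{1/3})$ adaptive randomized queries, improving on $\widetilde\Omega(N^{1/4})$.
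\end{abstract}

\section{Introduction}\label{sec1}

The query model is one of the few settings in which quantum advantage can be proved unconditionally. An algorithm in this model makes some oracle calls and then measures. Most of the theory counts only the oracle calls, but the measurement is a resource too. A projector of small rank sees only a few amplitudes of the final state, and those may be much easier to estimate than the whole state.

Grillo, D\'avalos, Franco Torres, Marquezino and L\'opez Pezoa~\cite{grillo} study this resource through the \emph{order} $r$ of a measurement, which is the largest value of $\min\{\text{rank},\text{corank}\}$ among its projectors. They prove that single-query algorithms with a fixed output set compute functions of unbounded randomized complexity only if $r\to\infty$. Their argument bounds the $L_1$ spectral norm of the output and implicitly gives a simulation with $O(r^2)$ queries. They also give a single-query example with a classical lower bound of $\Omega(\sqrt{\log N})$, and they leave several queries and exact computation as open directions. In related work, Escudero Guti\'errez, Saucedo and Palazuelos~\cite{esp} simulate non-adaptive algorithms that accept on few basis states. They point out that two adaptive queries can already place a hard problem in a single amplitude.

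More is known when the measurement is unrestricted. Aaronson and Ambainis~\cite{aa} showed that Forrelation separates one quantum query from $\widetilde\Omega(\sqrt N)$ randomized queries, and Amidi~\cite{amidi} recently found the sharp single-query cost $\Theta(\sqrt{N/\log N})$. Any $t$ quantum queries can be simulated with $O(N^{1-1/(2t)})$ classical ones~\cite{aa,bggs}. Following Tal~\cite{tal}, Bansal and Sinha~\cite{bs} and Sherstov, Storozhenko and Wu~\cite{ssw} matched this exponent. Their $t$-query algorithms have advantage $2^{-O(t)}$, so they use $2^{O(t)}$ queries to reach error $1/3$.

For exact algorithms, Girish and Servedio~\cite{gs} proved that extremal Forrelation needs $\widetilde\Omega(N^{1/4})$ randomized queries. Canonne, Chen and Mestre~\cite{ccm} obtained $N^{1/2-o(1)}$ for non-adaptive algorithms. To our knowledge, $1/4$ has remained the best exponent for adaptive ones.

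Let $\cost_{t,\varepsilon}(N,r)$ be the largest randomized complexity of a partial Boolean function on $N$ bits that is computed within error $\varepsilon$ by a $t$-query algorithm of order at most $r$. For fixed $t$ and $2\le r\le N$, our contributions are the following.
\begin{enumerate}
\item The tradeoff between queries and order. We prove that
\[
\cost_{t,\varepsilon}(N,r)=\widetilde\Theta\bigl(N^{1-1/t}\,r^{1/(2t)}\bigr),
\]
where the upper bound holds for all $\varepsilon<1/2$ and the lower bound for an explicit $\varepsilon_t<1/2$ (Theorems~\ref{thm:sim} and~\ref{thm:lower}). This answers the question of~\cite{grillo} for a constant number of queries.
\item A reduction of any single-query algorithm of order $r$ to one on $O(r)$ input bits. It gives $\cost_{1,\varepsilon}(N,r)=\Theta(\sqrt{r/\log r})$ for $1/4\le\varepsilon<1/3$, which replaces the input length in Amidi's theorem by the order (Corollary~\ref{cor:sharp}).
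\item The same lower bound as in item 1 for any fixed error $\varepsilon>0$, using $2t$ queries. For $Q$ quantum queries with error $1/3$ and $Q$ even, this raises the best known classical exponent from $1-O(1/\log Q)$ to $1-1/Q$. No exponent above $1-1/(2Q)$ is possible (Corollary~\ref{cor:bounded}).
\item An adaptive lower bound of $\Omega(N^{1/3})$ for extremal Forrelation, and hence $\cost_{1,0}(N,r)=\Omega(r^{1/3})$ (Theorem~\ref{thm:exact}).
\end{enumerate}

All bounds count queries only, and the functions in items 1 and 3 are built from non-explicit matrices. The sources of the techniques we reuse are named where each technique appears.

Section~\ref{sec2} fixes notation and states the results that we cite. Section~\ref{sec3} contains the classical simulations. Section~\ref{sec4} constructs the hard functions of a given order, and Section~\ref{sec5} treats exact algorithms. Section~\ref{sec6} concludes.

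\section{Preliminaries}\label{sec2}

Inputs are strings $x\in\{-1,1\}^N$ together with an ancilla bit $x_0=1$. The state space $\mathcal H$ is finite-dimensional, with basis $|i\rangle|w\rangle$ for $0\le i\le N$. Let $\Pi_i$ project onto the states with first register $i$. The query operator is $O_x=\sum_i x_i\Pi_i$, and a $t$-query algorithm prepares
\[
\phi(x)=U_tO_x\cdots U_1O_x\psi
\]
from a unit vector $\psi$ and unitaries $U_1,\dots,U_t$. It then measures a complete set of orthogonal projectors $\{P_z\}_{z\in Z}$ and outputs $z$ with probability $\pi_z(x)=\|P_z\phi(x)\|^2$. It computes a partial function $f$ within error $\varepsilon$ if $\pi_{f(x)}(x)\ge1-\varepsilon$ on the domain of $f$.

\begin{definition}[\cite{grillo}]
The order of the algorithm is $\max_{z}\min\{\rank P_z,\ \dim\mathcal H-\rank P_z\}$.
\end{definition}

We write $R(f)$ for the randomized query complexity of $f$ with error $1/3$. Other constant errors change it by a constant factor. The notation $\widetilde\Omega,\widetilde\Theta$ hides powers of $\log N$, and $[n]=\{1,\dots,n\}$.

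After one query, the state lies in the span of the at most $N+1$ vectors $\Pi_i\psi$. Hence single-query acceptance probabilities are exactly the functions $\langle O_x\psi,E\,O_x\psi\rangle$ with $\psi\in\mathbb C^{N+1}$ a unit vector and $0\preceq E\preceq I$. Dilating $E$ with one extra qubit realizes each of them with order at most $N+1$.

We use two results on query complexity.

\begin{theorem}[Sherstov, Storozhenko and Wu~\cite{ssw}]\label{thm:ssw}
There is an absolute constant $c$ such that every decision tree $\mathcal T:\{-1,1\}^n\to\{0,1\}$ of depth $q$ satisfies, for all $s\ge1$,
\[
\sum_{|S|=s}|\widehat{\mathcal T}(S)|\le c^s\sqrt{\binom qs(1+\log n)^{s-1}}.
\]
\end{theorem}

By convexity the bound extends to mixtures of trees. For $n\ge2$ its right side is at most $(Cq\log n/s)^{s/2}$ with $C$ absolute.

\begin{theorem}[Amidi~{\cite[Theorem 3 and Section III]{amidi}}]\label{thm:amidi}
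Every partial Boolean function on $N$ bits that is computed by one quantum query within error $1/3$ has $R(f)=O(\sqrt{N/\log N})$. There are functions computed by one query within error $1/4$ that have $R(f)=\Omega(\sqrt{N/\log N})$.
\end{theorem}

Finally, the Gaussian noise operator is $T_\rho e(y)=\E\,e(\rho y+\sqrt{1-\rho^2}\,Z)$, where $Z$ is a standard Gaussian vector. If $e$ has mean zero under the standard Gaussian measure, then $\|T_\rho e\|_2\le\rho\|e\|_2$ for $0\le\rho\le1$~\cite[Chapter 11]{odonnell}.

\section{Measurement order and classical simulation}\label{sec3}

The simulation replaces each query by the importance sampling step of Bravyi, Gosset, Grier and Schaeffer~\cite{bggs}. The noise of this step is small in every fixed direction, so a projector of low rank removes most of it.

Let $n=N+1$ and let $L\ge1$ be an integer. For $u\neq0$, draw $i_1,\dots,i_L$ independently with probabilities $p_i=\|\Pi_iu\|^2/\|u\|^2$, and set
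\[
\mathcal S(u)=\frac1L\sum_{a=1}^L\frac{x_{i_a}\Pi_{i_a}u}{p_{i_a}},\qquad \mathcal S(0)=0 .
\]
Computing $\mathcal S(u)$ takes at most $L$ classical queries.

\begin{lemma}\label{lem:sample}
We have $\E\,\mathcal S(u)=O_xu$, $\ \Cov\mathcal S(u)\preceq\frac{\|u\|^2}{L}I$, and $\E\|\mathcal S(u)\|^2\le(1+\frac nL)\|u\|^2$.
\end{lemma}

\begin{proof}
Each summand has mean $O_xu$. Its second moment matrix is $\|u\|^2\sum_ie_ie_i^\dagger$, where the vectors $e_i=\Pi_iu/\|\Pi_iu\|$ with $p_i>0$ are orthonormal. This matrix has norm $\|u\|^2$ and trace at most $n\|u\|^2$. Averaging $L$ independent summands divides the covariance by $L$.
\end{proof}

\begin{theorem}\label{thm:sim}
Let a $t$-query algorithm of order at most $r\geq1$ compute $f$ within error $1/2-\gamma$, with output set $Z$, $|Z|\ge 2$. Then
\[
R(f)=O\Bigl(t\,\gamma^{-2/t}\,N^{1-1/t}\min\{r,N\}^{1/(2t)}\log|Z|\Bigr),
\]
with an absolute implied constant.
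\end{theorem}

\begin{proof}
Put $s=\min\{r,n\}$ and $L=\lceil 2n^{1-1/t}(9\sqrt s/\gamma^2)^{1/t}\rceil$. If $L>n$, read the whole input. Otherwise let $\rho=2n/L\ge2$, so that $1+n/L\le\rho$.

Define $u_0=\psi$ and $u_j=U_j\mathcal S(u_{j-1})$. By Lemma~\ref{lem:sample}, $\E u_t=\phi(x)$ and $\E\|u_j\|^2\le\rho^j$. By the law of total covariance, step $j$ increases the norm of the covariance by at most $\rho^{j-1}/L$. Hence $\Sigma=\Cov u_t$ satisfies
\[
\|\Sigma\|\le\frac{2\rho^{t-1}}L=\frac{\rho^t}n=:\sigma^2\le\frac{\gamma^2}{9\sqrt s},
\qquad \tr\Sigma\le\rho^t=n\sigma^2 .
\]

Fix $z$, and let $P$ be whichever of $P_z$ and $I-P_z$ has rank at most $r$. Take two independent copies $u_t=\phi+\Delta$ and $u_t'=\phi+\Delta'$, where $\phi=\phi(x)$. Then
\[
\langle u_t,Pu_t'\rangle-\|P\phi\|^2=\langle\Delta,P\phi\rangle+\langle\phi,P\Delta'\rangle+\langle\Delta,P\Delta'\rangle .
\]
The three terms are uncorrelated and have mean zero. The first two have second moment at most $\sigma^2$. The third has second moment $\tr(P\Sigma P\Sigma)$, which is at most $r\sigma^4$ and also at most $\|\Sigma\|\tr\Sigma\le n\sigma^4$. So the mean square error is at most $2\sigma^2+s\sigma^4\le\gamma^2/3$.

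By Chebyshev's inequality, $2tL$ queries estimate $\pi_z(x)$ with error less than $\gamma$, with probability at least $2/3$. The same vectors serve every $z$. Taking medians over $O(\log|Z|)$ repetitions makes all the estimates accurate at once with probability $2/3$. In that case $f(x)$ is the only output whose estimate exceeds $1/2$.
\end{proof}

Thus, for fixed $t$, $\gamma$ and $Z$, the order must be $\Omega(R(f)^{2t}/N^{2t-2})$. For $t=1$ this sharpens the condition $r\to\infty$ of~\cite{grillo} to $r=\Omega(R(f)^2)$.

For one query more is true: the input can be compressed to a length proportional to the order, with almost no change in the acceptance probability.

\begin{theorem}\label{thm:kernel}
Let $\mathcal A$ be a single-query algorithm with two outputs and order at most $r\ge1$, and let $0<\delta<1$. For some $m=O(r/\delta^4)$ there is a distribution over indices $i_1,\dots,i_m\in\{0,\dots,N\}$ and single-query algorithms $\mathcal B$ on $m$ bits with the following property. For every $x$, with probability at least $9/10$, the acceptance probabilities of $\mathcal A$ on $x$ and of $\mathcal B$ on $(x_{i_1},\dots,x_{i_m})$ differ by at most $\delta$.
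\end{theorem}

\begin{proof}
Exchanging the outputs if necessary, assume that the accepting projector $P$ has rank at most $r$. Let $p_i=\|\Pi_i\psi\|^2$, and let $b_i=PU_1\Pi_i\psi/p_i$ when $p_i>0$. Then
\[
P\phi(x)=\sum_ip_ix_ib_i,\qquad \sum_ip_ib_ib_i^\dagger\preceq P,\qquad \sum_ip_i\|b_i\|^2\le r .
\]
Put $K=\lceil3600/\delta^2\rceil$ and $m=K^2r$. The indices with $\|b_i\|^2>Kr$ have total probability at most $1/K$. Reset $b_i$ to zero for these indices, which amounts to deleting from $\psi$ a component of norm at most $K^{-1/2}$. With the new vectors, $v=\sum_ip_ix_ib_i$ and $\Sigma=\sum_ip_ib_ib_i^\dagger$ satisfy
\[
\|v-P\phi(x)\|\le K^{-1/2},\qquad\|v\|\le1,\qquad\Sigma\preceq I .
\]

Draw $i_1,\dots,i_m$ independently from $(p_i)$, and write $y_a=x_{i_a}$. The empirical averages $\hat v=\frac1m\sum_ay_ab_{i_a}$ and $\hat\Sigma=\frac1m\sum_ab_{i_a}b_{i_a}^\dagger$ obey
\[
\E\|\hat v-v\|^2\le\frac rm=\frac1{K^2},\qquad
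\E\|(\hat\Sigma-\Sigma)v\|^2\le\frac1m\sum_ip_i\|b_i\|^2|\langle b_i,v\rangle|^2\le\frac{Kr}m=\frac1K .
\]
Let $W=|\hat\Sigma-\Sigma|$ be the operator absolute value, and define
\[
B=m^{-1/2}(I+W)^{-1/2}\,[\,b_{i_1}\ \cdots\ b_{i_m}\,].
\]
This matrix does not depend on $x$. It is a contraction because $\hat\Sigma\preceq I+W$. Let $\mathcal B$ query the uniform superposition and accept with the effect $B^\dagger B$. Its acceptance probability on $y$ is the squared norm of $By/\sqrt m=(I+W)^{-1/2}\hat v$.

Since $0\le1-(1+w)^{-1/2}\le w/2$ for $w\ge0$, and $\|Wv\|=\|(\hat\Sigma-\Sigma)v\|$,
\[
\E\bigl\|By/\sqrt m-P\phi(x)\bigr\|\le\E\|\hat v-v\|+\tfrac12\E\|Wv\|+K^{-1/2}\le3K^{-1/2}.
\]
With probability at least $9/10$ this distance is at most $30K^{-1/2}$. Both vectors have norm at most $1$, so their squared norms then differ by at most $60K^{-1/2}\le\delta$.
\end{proof}

\begin{corollary}\label{cor:sharp}
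For fixed $1/4\le\varepsilon<1/3$ and $2\le r\le N$, we have $\cost_{1,\varepsilon}(N,r)=\Theta(\sqrt{r/\log r})$. The upper bound holds for every fixed $\varepsilon<1/3$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:kernel} with $\delta=1/3-\varepsilon$. The sampled algorithm $\mathcal B$ computes a partial function $h$ within error $1/3$, defined on the inputs that $\mathcal B$ accepts with probability at least $2/3$ or at most $1/3$. With probability at least $9/10$, the string $(x_{i_1},\dots,x_{i_m})$ is in the domain of $h$ and has value $f(x)$. By Theorem~\ref{thm:amidi}, $h$ can be computed with error $1/10$ using $O(\sqrt{m/\log m})$ queries, where $m=O(r)$.

For the lower bound, take the hard function of Theorem~\ref{thm:amidi} on at most $r-1$ bits and pad it. It has an algorithm of order at most $r$, as noted in Section~\ref{sec2}.
\end{proof}

\section{Hard functions of a given order}\label{sec4}

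This section shows that Theorem~\ref{thm:sim} is optimal up to logarithmic factors. The starting point is Tal's Rorrelation distribution~\cite{tal}, analyzed through Theorem~\ref{thm:ssw} as in~\cite{ssw}. We change it in two ways. The chain of Gaussian vectors ends in an $r$-dimensional subspace, which produces the dependence on the order. Also, signs are replaced by signed permutations of small blocks. A sign cannot change the magnitude of an amplitude, and this mismatch costs a constant factor in each layer. A signed permutation can nearly match all the magnitudes in a block, which removes the exponential loss.

\paragraph{Blocks and symbols.}
Fix a block dimension $d$, and let $\Gamma$ be the group of $d\times d$ signed permutation matrices. For $y\in\R^d$, let $y^*$ list the absolute values of its entries in decreasing order. For almost every $y$ there is a unique $\kappa(y)\in\Gamma$ with $y=\kappa(y)y^*$. If $y$ is standard Gaussian, then $\kappa(y)$ is uniform on $\Gamma$. For such $y$ put
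\[
\nu=\E y^*,\qquad \alpha=\|\nu\|^2/d\le1 .
\]
For $d=1$ we have $\alpha=2/\pi$. In general $\alpha=\int_0^1(\E y^*_{\lceil ud\rceil})^2\,du$. Sample quantiles converge almost surely to the quantiles of the absolute value of a standard normal variable, whose second moment is $1$. Two applications of Fatou's lemma therefore give $\alpha\to1$ as $d\to\infty$.

Group elements are stored as symbols in $\F_2^k$, where $2^k\ge|\Gamma|$. Partition $\F_2^k$ into sets $A_g$ of equal size, one for each $g\in\Gamma$, and a leftover set of density $\eta<|\Gamma|/2^k$. To \emph{encode} $g$, choose a uniform element of $A_g$ with probability $1-\eta$, and a uniform leftover element otherwise. A uniform $g$ gives a uniform symbol. To \emph{decode}, map $A_g$ to $g$ and the leftover set to the identity.

Let $D=dn$ and view $\R^D$ as $n$ blocks of dimension $d$. Subscripts $j\in[n]$ and $S\subseteq[n]$ select blocks. Until Theorem~\ref{thm:lower}, $r$ denotes the number of columns of the matrix $G$ below, and constants may depend on $t$, $d$ and $k$.

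\begin{lemma}\label{lem:matrices}
There is a constant $C_0$ such that the following holds for all large $n$ and all $d\le r\le n$. Put
\[
\beta_s=\min\bigl\{1,C_0\sqrt{s\log n/n}\bigr\},\qquad
\lambda_s=\min\bigl\{1,C_0\sqrt{s\log n/r}\bigr\}.
\]
There are an orthogonal $U\in\R^{D\times D}$ and a matrix $G\in\R^{D\times r}$, with $G_jG_j^{\mathsf T}=I_d$ for all $j$, such that for all $s\ge1$ and all $|S|,|S'|\le s$:
\begin{itemize}
\item[(i)] $\|U_{S,S'}\|\le\beta_s$;
\item[(ii)] $\|G_SG_S^{\mathsf T}-I\|\le\lambda_s/2$ whenever $\lambda_s<1$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to consider $|S|=|S'|=s\le n$. We use standard concentration and net estimates~\cite{vershynin}.

Let $U$ be Haar distributed. For fixed unit vectors $a,b$ we have $\Pr[|a^{\mathsf T}Ub|>u]\le2e^{-Du^2/2}$. The norm of $U_{S,S'}$ is at most twice the maximum of $|a^{\mathsf T}Ub|$ over two $1/4$-nets, each of size at most $9^{ds}$. Thus (i) fails at size $s$ with probability at most $2n^{2s}81^{ds}n^{-dC_0^2s/8}$. This is at most $n^{-s}$ for large $C_0$.

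Let $G'$ have independent $N(0,1/r)$ entries. If $\lambda_s<1$ and $C_0$ is large, then $ds\le r$. The singular values of $G'_S$ then lie within $(\sqrt{ds}+u)/\sqrt r$ of $1$, except with probability $2e^{-u^2/2}$. Take $u=4\sqrt{s\log n}$ and a union bound. For large $C_0$ we obtain a $G'$ with $\|G'_SG_S'^{\mathsf T}-I\|\le\lambda_s/8$ for all such $s$ and $S$.

Set $G_j=(G'_jG_j'^{\mathsf T})^{-1/2}G'_j$, which is almost surely defined since $r\ge d$. The eigenvalues of $G_SG_S^{\mathsf T}$ lie between $\frac{1-\lambda_s/8}{1+\lambda_s/8}$ and its reciprocal, which gives (ii).
\end{proof}

\begin{definition}\label{def:dist}
The distribution $\mathcal U$ on arrays of symbols $(\sigma_{ij})_{i\in[t],j\in[n]}$ is uniform. The distribution $\mathcal D$ is generated as follows. Take independent standard Gaussian vectors $X_1,\dots,X_{t-1}\in\R^D$ and $z\in\R^r$, and put
\[
X_t=Gz,\qquad Y_i=UX_i\quad(1\le i<t),\qquad Y_0=(\nu,\dots,\nu).
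\]
With the convention $\kappa(\nu)=I$, let the $\sigma_{ij}$ be independent encodings of
\[
g_{ij}=\kappa(X_{i,j})\,\kappa(Y_{i-1,j})^{-1}.
\]
\end{definition}

We first show that decision trees cannot tell $\mathcal D$ from $\mathcal U$. This needs two correlation bounds.

\begin{lemma}\label{lem:gauss}
Let $e_j,e_j':\R^d\to[-1,1]$ have mean zero under the standard Gaussian measure.
\begin{itemize}
\item[(i)] Let $X=(X_j)_{j\in S}$ and $Y=(Y_j)_{j\in S'}$ be jointly Gaussian and each standard, with $\|\E XY^{\mathsf T}\|\le\beta$ and $0<\beta\le1$. Then
\[
\Bigl|\E\prod_{j\in S}e_j(X_j)\prod_{j\in S'}e'_j(Y_j)\Bigr|\le\beta^{\max\{|S|,|S'|\}}.
\]
\item[(ii)] Let $X=(X_j)_{j\in S}$ be a centered Gaussian vector with $\|\Cov X-I\|\le\lambda/2$ and $0<\lambda\le1$. Then
\[
\Bigl|\E\prod_{j\in S}e_j(X_j)\Bigr|\le(4/3)^{d|S|/4}\lambda^{|S|/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By symmetry assume $|S'|\ge|S|$. Write $Y=\beta H+\sqrt{1-\beta^2}\,Z$, where $H$ is standard with $\E XH^{\mathsf T}=\beta^{-1}\E XY^{\mathsf T}$, and $Z$ is standard and independent of $(X,H)$. Such an $H$ exists because the prescribed cross-covariance is a contraction. Integrate out $Z$ and bound each $|e_j|$ by $1$. Since the blocks of $H$ are independent, what remains is $\prod_{j\in S'}\E|T_\beta e'_j(H_j)|\le\beta^{|S'|}$.

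(ii) Write $X=\sqrt\lambda\,H+\sqrt{1-\lambda}\,Z$, where $\Cov H=I+(\Cov X-I)/\lambda$ and $Z$ is standard and independent of $H$. The expectation equals $\E\prod_jT_{\sqrt\lambda}e_j(H_j)$. The eigenvalues $\tau_l$ of $\Cov H$ lie in $[1/2,3/2]$. So the density of $H$ relative to the standard Gaussian measure has $L^2$ norm
\[
\prod_l\bigl(1-(\tau_l-1)^2\bigr)^{-1/4}\le(4/3)^{d|S|/4}.
\]
Under the standard measure, $\prod_jT_{\sqrt\lambda}e_j$ has $L^2$ norm at most $\lambda^{|S|/2}$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:fool}
For every $\delta>0$ there is $c>0$ such that $|\E_{\mathcal D}\mathcal T-\E_{\mathcal U}\mathcal T|\le\delta$ for every decision tree $\mathcal T$ that reads at most
\[
q\le c\,\frac{n^{1-1/t}r^{1/(2t)}}{(\log n)^{2-1/(2t)}}
\]
whole symbols.
\end{lemma}

\begin{proof}
Write $\Lambda=\log n$ and $M=n^{1-1/t}r^{1/(2t)}$. Expand $\mathcal T=\sum_a\widehat{\mathcal T}(a)\chi_a$, where $a=(a_{ij})\in(\F_2^k)^{tn}$ and $\chi_a(\sigma)=\prod_{i,j}(-1)^{a_{ij}\cdot\sigma_{ij}}$. Let $|a|$ be the number of nonzero $a_{ij}$.

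\emph{Fourier coefficients.} Choose a uniform nonzero $\xi_{ij}\in\F_2^k$ at every position. Define a function of $tn$ bits $b_{ij}$ by
\[
\mathcal T_\xi(b)=\E_{\mathcal U}\bigl[\mathcal T\ \big|\ (-1)^{\xi_{ij}\cdot\sigma_{ij}}=b_{ij}\text{ for all }i,j\bigr].
\]
This is a mixture of trees of depth $q$, since one can sample in advance a symbol for each value of each $b_{ij}$. Its Fourier coefficient at a set $S$ is $\widehat{\mathcal T}(a)$, where $a$ equals $\xi$ on $S$ and is zero elsewhere. A given $a$ with $|a|=s$ arises in this way with probability at least $2^{-ks}$. Averaging Theorem~\ref{thm:ssw} over $\xi$ gives
\begin{equation}\label{eq:growth}
\sum_{|a|=s}|\widehat{\mathcal T}(a)|\le(Cq\Lambda/s)^{s/2}.
\end{equation}

\emph{Moments.} Fix $a$ with $|a|=s\ge1$. Let $S_i=\{j:a_{ij}\ne0\}$ and $s_i=|S_i|$. Averaging over the encodings gives
\[
\E_{\mathcal D}\chi_a=\E\prod_i\prod_{j\in S_i}F_{ij}(g_{ij}),
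\]
where each $F_{ij}:\Gamma\to[-1,1]$ has mean zero, because a uniform group element gives a uniform symbol. Put $e_u(y)=\one[\kappa(y)=u]-1/|\Gamma|$ for $u\in\Gamma$. Every $F$ of mean zero satisfies
\[
F\bigl(\kappa(y)\kappa(y')^{-1}\bigr)=\sum_{u,v\in\Gamma}F(uv^{-1})\,e_u(y)\,e_v(y'),\qquad
F(\kappa(y))=\sum_{u\in\Gamma}F(u)\,e_u(y).
\]
Use the second identity in layer $1$ and the first in the other layers. This expresses $\E_{\mathcal D}\chi_a$ as a sum of at most $|\Gamma|^{2s}$ terms with coefficients in $[-1,1]$.

Each term factors over the independent variables $(X_1,Y_1),\dots,(X_{t-1},Y_{t-1}),X_t$. For $i<t$, the $i$th factor involves the blocks $S_i$ of $X_i$ and the blocks $S_{i+1}$ of $Y_i$. The last factor involves the blocks $S_t$ of $X_t$. Lemmas~\ref{lem:matrices} and~\ref{lem:gauss}, with the trivial bound on the last factor when $\lambda_s=1$, give
\[
|\E_{\mathcal D}\chi_a|\le C^s\,\beta_s^{\sum_{i<t}\max\{s_i,s_{i+1}\}}\,\lambda_s^{s_t/2}.
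\]

Let $\mu=\min_is_i$, attained at $i_0$. Bound $\max\{s_i,s_{i+1}\}$ from below by $s_i$ for $i<i_0$ and by $s_{i+1}$ for $i\ge i_0$. The exponent of $\beta_s$ is then at least $s-\mu$. Moreover $s_t\ge\mu$, $\ \mu\le s/t$, and $\beta_s\le\lambda_s\le\lambda_s^{1/2}$. Therefore
\begin{equation}\label{eq:moment}
|\E_{\mathcal D}\chi_a|\le C^s\beta_s^{s-\mu}\lambda_s^{\mu/2}
\le\bigl(C\beta_s^{1-1/t}\lambda_s^{1/(2t)}\bigr)^s
\le\Bigl(\frac{C'(s\Lambda)^{1-1/(2t)}}{M}\Bigr)^{s/2}.
\end{equation}
Combining \eqref{eq:growth} and \eqref{eq:moment},
\[
|\E_{\mathcal D}\mathcal T-\E_{\mathcal U}\mathcal T|\le\sum_{s\ge1}\bigl(C''q\Lambda^{2-1/(2t)}/M\bigr)^{s/2},
\]
which is at most $\delta$ for small $c$.
\end{proof}

We now turn to the quantum test. Let $\theta_i$ be the block diagonal matrix obtained by decoding $\sigma_{i1},\dots,\sigma_{in}$. Let $P_G$ be the projector onto the range of $G$, and define
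\begin{equation}\label{eq:test}
\Phi=\theta_tU\theta_{t-1}\cdots U\theta_1\frac{Y_0}{\|Y_0\|},\qquad p(\sigma)=\|P_G\Phi\|^2 .
\end{equation}

\begin{lemma}\label{lem:test}
The following bounds hold.
\begin{itemize}
\item[(i)] $\sqrt{\E_{\mathcal U}\,p}\le\sqrt{r/D}+2t\sqrt\eta$.
\item[(ii)] $\sqrt{\E_{\mathcal D}(1-p)}\le t\sqrt{2(1-\alpha)/\alpha}+2t\sqrt\eta$.
\item[(iii)] If $d=k=1$, so that $\eta=0$, then $\E_{\mathcal D}\,p\ge(2/\pi)^{2t-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Regard $\mathcal U$ as the encoding of independent uniform elements $g_{ij}$. Under either distribution, let $g_i$ be block diagonal with blocks $g_{ij}$, and let $\Phi^g$ be \eqref{eq:test} with $g_i$ in place of $\theta_i$. Each block receives a leftover symbol with probability $\eta$, independently of all the $g_{ij}$. Hence $\E\|(\theta_i-g_i)w\|^2\le4\eta$ for every unit vector $w$ determined by the $g_{ij}$. Replacing the layers one at a time gives $(\E\|\Phi-\Phi^g\|^2)^{1/2}\le2t\sqrt\eta$. It remains to analyze $\Phi^g$.

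(i) The vector $g_1Y_0/\|Y_0\|$ has second moment matrix $I/D$, and the later independent orthogonal maps preserve this. So $\E\|P_G\Phi^g\|^2\le r/D$.

(ii) In block $j$, the vector $g_iY_{i-1}-X_i$ equals $\kappa(X_{i,j})(Y_{i-1,j}^*-X_{i,j}^*)$. For $i\ge2$, the blocks $Y_{i-1,j}$ and $X_{i,j}$ are independent standard Gaussians, so
\[
\E\|g_iY_{i-1}-X_i\|^2=2n(d-\|\nu\|^2)=2D(1-\alpha).
\]
For $i=1$ the value is $D(1-\alpha)$. Since $Y_i=UX_i$, the triangle inequality shows that $\|Y_0\|\Phi^g$ is within $t\sqrt{2D(1-\alpha)}$ of $X_t$ in root mean square. Now use $(I-P_G)X_t=0$ and $\|Y_0\|=\sqrt{\alpha D}$.

(iii) Let $A_i$ and $B_i$ be the diagonal matrices of signs of $X_i$ and $Y_i$. Then
\[
\langle X_t,\Phi\rangle=n^{-1/2}\,(X_t^{\mathsf T}A_t)\,(B_{t-1}UA_{t-1})\cdots(B_1UA_1)\,\one ,
\]
and the factors in parentheses are independent. The first has mean $\sqrt{2/\pi}\,\one^{\mathsf T}$. Each of the others has mean $W$, where $W_{jl}=\frac2\pi U_{jl}\arcsin U_{jl}\ge\frac2\pi U_{jl}^2$. Thus $W$ is nonnegative with row sums at least $2/\pi$, and
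\[
\E\langle X_t,\Phi\rangle\ge(2/\pi)^{t-1/2}\sqrt n .
\]
On the other hand, $\langle X_t,\Phi\rangle\le\|X_t\|\sqrt p$ and $\E\|X_t\|^2=n$. The Cauchy--Schwarz inequality gives the claim.
\end{proof}

\begin{theorem}\label{thm:lower}
Fix $t\ge1$, let $N$ be large, and put
\[
B(N,r)=\frac{N^{1-1/t}\,r^{1/(2t)}}{(\log N)^{2-1/(2t)}} .
\]
\begin{itemize}
\item[(a)] For $\varepsilon_t=\frac12-\frac1{16}(2/\pi)^{2t-1}$ and all $2\le r\le N$, we have $\cost_{t,\varepsilon_t}(N,r)=\Omega(B(N,r))$.
\item[(b)] For every fixed $0<\varepsilon<1/2$ there is $r_0$ such that $\cost_{2t,\varepsilon}(N,r)=\Omega(B(N,r))$ for all $r_0\le r\le N$.
\end{itemize}
The implied constants depend only on $t$ and $\varepsilon$.
\end{theorem}

\begin{proof}
In both parts $G$ has $r_*=\Omega(r)$ columns, $n=\Omega(N)$, and unused input bits are ignored.

(a) Let $d=k=1$, $\ a=(2/\pi)^{2t-1}$, $\ n=\lfloor N/t\rfloor$ and $r_*=\min\{r-1,\lfloor a^2n/32\rfloor\}$. The input consists of the $tn$ signs. Define $f=1$ if $p\ge a/2$ and $f=0$ if $p\le a/4$.

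One query applies each $\theta_i$, and between queries the algorithm applies $U$ and moves to the next layer. So $t$ queries prepare $\Phi$. Run this procedure on a branch of weight $1-w$, and leave weight $w$ on a fixed state with index $0$. Accept on that state and on the range of $G$. The accepting projector has rank at most $r_*+1\le r$, and the acceptance probability is $w+(1-w)p$. Choose $w$ so that this equals $1/2$ at $p=3a/8$. Then $1-w\ge1/2$, and the error is at most $1/2-a/16=\varepsilon_t$.

By Lemma~\ref{lem:test},
\[
\Pr_{\mathcal D}[p\ge a/2]\ge a/2,\qquad \Pr_{\mathcal U}[p>a/4]\le\frac{4r_*}{an}\le\frac a8 .
\]
A randomized algorithm for $f$ with error $a/16$ uses $O(R(f))$ queries. Its acceptance probabilities under $\mathcal D$ and $\mathcal U$ differ by at least $a/2-a/8-2a/16=a/4$. Lemma~\ref{lem:fool} gives $R(f)=\Omega(B(N,r))$.

(b) Choose $d$ with $t\sqrt{2(1-\alpha)/\alpha}\le\sqrt\varepsilon/10$, and then $k$ with $2t\sqrt\eta\le\sqrt\varepsilon/10$. Let $r_0=d$, $\ n=\lfloor N/(t2^k)\rfloor$ and $r_*=\min\{r,\lfloor\varepsilon n/100\rfloor\}$. The input stores the Hadamard code of each symbol:
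\[
x_{(i,j,u)}=(-1)^{u\cdot\sigma_{ij}},\qquad u\in\F_2^k .
\]
On such inputs define $f=1$ if $p\ge1-\varepsilon$ and $f=0$ if $p\le\varepsilon$.

As in the Bernstein--Vazirani algorithm~\cite{bv}, a query between two Hadamard transforms on the last register maps $|i,j,u\rangle$ to $|i,j,u+\sigma_{ij}\rangle$. To apply $\theta_i$, start with $u=0$, load $\sigma_{ij}$ with one query, apply the decoded matrix to a $d$-dimensional workspace, and erase $\sigma_{ij}$ with a second query. So $2t$ queries prepare $\Phi$ exactly. Accepting on the range of $G$, within the subspace $i=t$, $u=0$, has order at most $r_*\le r$ and error at most $\varepsilon$.

By Lemma~\ref{lem:test}, both $\E_{\mathcal U}\,p$ and $\E_{\mathcal D}(1-p)$ are at most $\varepsilon/25$. Hence $f=0$ with probability at least $24/25$ under $\mathcal U$, and $f=1$ with probability at least $24/25$ under $\mathcal D$. An algorithm for $f$ with error $1/3$ therefore separates the two distributions by more than $1/4$. Each input bit depends on one symbol, so Lemma~\ref{lem:fool} applies.
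\end{proof}

Theorems~\ref{thm:sim} and~\ref{thm:lower}(a) together give the tradeoff announced in Section~\ref{sec1}. For example, with two queries the cost is $\widetilde\Theta(N^{1/2}r^{1/4})$. It rises from $N^{1/2}$ at constant order to $N^{3/4}$ at order $N$. In general, unbounded order is necessary to exceed $N^{1-1/t}$ by an unbounded factor, while order $2$ already reaches that value up to logarithms.

Setting $r=N$ and $Q=2t$ in Theorem~\ref{thm:lower}(b) gives a separation in the usual bounded-error model.

\begin{corollary}\label{cor:bounded}
For every fixed even $Q\ge2$ and every fixed $\varepsilon>0$, there are partial Boolean functions on $N$ bits that are computed with $Q$ quantum queries within error $\varepsilon$ and satisfy
\[
R(f)=\Omega\bigl(N^{1-1/Q}/(\log N)^{2-1/Q}\bigr).
\]
\end{corollary}

\begin{remark}
For $r=N$, the exponent in Theorem~\ref{thm:lower}(a) is that of~\cite{bs,ssw}, and~\cite{bs} has a smaller logarithmic loss and explicit matrices. The new content of part (a) is the dependence on $r$. Corollary~\ref{cor:bounded} concerns fixed $Q$, and we have not optimized how its constant depends on $Q$.
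\end{remark}

\section{Exact single-query algorithms}\label{sec5}

The functions of Section~\ref{sec4} are computed with positive error. We now consider error zero.

\begin{definition}[Extremal Forrelation~\cite{gs}]
Let $M=2^m$ with $m\ge2$. The input consists of two tables $f,g:\F_2^{2m}\to\{-1,1\}$, so that $N=2M^2$. It is promised that $g=b\,Hf$ for some $b\in\{-1,1\}$, where
\[
(Hf)(a)=\frac1M\sum_x(-1)^{a\cdot x}f(x).
\]
The task is to output $b$.
\end{definition}

One query prepares the normalized vector $(f,g)$. This is an eigenvector, with eigenvalue $b$, of the orthogonal involution $(f,g)\mapsto(Hg,Hf)$. Measuring the involution solves the problem exactly, with order at most $M^2$.

We use the distribution of Canonne, Chen and Mestre~\cite{ccm}. Choose a uniform $m$-dimensional subspace $V\subset\F_2^{2m}$. Call the $M$ cosets of $V$ in the table $f$ \emph{left cells}, and the $M$ cosets of $V^\perp$ in the table $g$ \emph{right cells}. Choose a uniform bijection $\pi$ from left cells to right cells. For a left cell $C$ and a right cell $D$, the sign matrix $((-1)^{a\cdot x})_{x\in C,a\in D}$ has rank one. Hence the equations
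\begin{equation}\label{eq:cell}
f(x)g(a)=b\,(-1)^{a\cdot x}\qquad(x\in C,\ a\in D)
\end{equation}
have exactly two solutions, which are negatives of each other. For every pair $(C,\pi(C))$, choose one of them uniformly and independently.

These inputs satisfy the promise. Indeed, if $a'\in\pi(C)$, then the cell $C$ contributes $\frac{b\,g(a')}M\sum_{x\in C}(-1)^{(a+a')\cdot x}$ to $(Hf)(a)$. This is $0$ when $a\notin\pi(C)$, and it is $b\,g(a)$ otherwise.

The analysis in~\cite{ccm} applies a switching argument to a query set fixed in advance. We apply switching to the posterior distribution after each query, which allows the algorithm to be adaptive. Call a set of positions \emph{sparse} if it has at most two positions in every cell.

\begin{lemma}\label{lem:bias}
Fix $V$ and $b$. Let $A$ be a set of at most $q\le M/4$ positions, and let $x\notin A$ be a position such that $A\cup\{x\}$ is sparse. Conditioned on any values on $A$ that have positive probability, the value at $x$ has mean at most $10q/M$ in absolute value.
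\end{lemma}

\begin{proof}
By symmetry, let $x$ lie in a left cell $C$. This cell contains at most one position of $A$. Call a cell \emph{touched} if it meets $A$. At most $q$ cells are touched.

The posterior probability of $\pi$ is proportional to $\prod_{C'}w(C',\pi(C'))$, where $w(C',D)$ is the fraction of the two solutions of \eqref{eq:cell} for the pair $(C',D)$ that agree with the observed values. This weight is $1$ if neither cell is touched, and it is $0$ or $1/2$ otherwise. It is exactly $1/2$ if the two cells together contain one position of $A$.

Let $\mathcal E$ be the event that $\pi(C)$ is untouched. We first show that $\mathcal E$ is likely. Take $\pi$ of positive weight for which $D=\pi(C)$ is touched. If $D$ contains one position of $A$, call every left cell \emph{compatible}. If it contains two positions $a_1,a_2$, call $C'$ compatible when
\[
g(a_1)g(a_2)=(-1)^{(a_1+a_2)\cdot x'}\qquad\text{for }x'\in C'.
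\]
Since $a_1+a_2$ is a nonzero element of $V^\perp$, this holds for exactly half of the left cells. In either case there are at least $M/2-q\ge M/4$ compatible cells $C'$ such that both $C'$ and $D'=\pi(C')$ are untouched.

For any such $C'$, exchange the images of $C$ and $C'$. The new bijection lies in $\mathcal E$. The factor $w(C,D)w(C',D')=1/2$ is replaced by $w(C,D')w(C',D)\ge1/4$, so the weight drops by at most half. Each bijection in $\mathcal E$ arises from at most $q$ exchanges, because the touched cell $D$ determines the exchange. Therefore $\frac M4\cdot\frac12\Pr[\mathcal E^c]\le q$, that is, $\Pr[\mathcal E^c]\le8q/M$.

Now condition on $\mathcal E$, and on all pairs of $\pi$ other than $(C,\pi(C))$ that contain a touched cell. There are at most $q$ such pairs. All the remaining completions have equal weight, so $\pi(C)$ is uniform among at least $M-q$ right cells.

If $C$ is untouched, then $f(x)$ is unbiased. If $C\cap A=\{x_1\}$, then $f(x)=f(x_1)(-1)^{a\cdot(x+x_1)}$ for $a\in\pi(C)$. This sign is balanced over all $M$ right cells, so its conditional mean is at most $q/(M-q)\le2q/M$ in absolute value. Adding the two contributions proves the lemma.
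\end{proof}

\begin{theorem}\label{thm:exact}
Every adaptive randomized algorithm that solves extremal Forrelation with error $1/3$ makes more than $M^{2/3}/25=\Omega(N^{1/3})$ queries. Consequently, $\cost_{1,0}(N,r)=\Omega(r^{1/3})$ for all $2\le r\le N$.
\end{theorem}

\begin{proof}
Fix a deterministic tree that makes $q\le M^{2/3}/25$ distinct queries on every path. Let $\mathsf U$ be the law of its transcript when the answers are independent uniform signs. Let $\mathsf P_{V,b}$ be the law of its transcript on the above distribution, given $V$ and $b$.

Define a third law $\mathsf P'_{V,b}$. Answers follow the conditional laws of $\mathsf P_{V,b}$ as long as the set of queries, including the current one, is sparse. After that they are uniform. A sign with mean $\mu$ has relative entropy at most $\mu^2$ from a uniform sign. So Lemma~\ref{lem:bias}, the chain rule and Pinsker's inequality give
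\[
\TV(\mathsf P'_{V,b},\mathsf U)\le\sqrt{\tfrac12\,q\,(10q/M)^2}=\sqrt{50q^3/M^2}<0.057 .
\]

Let $\mathcal N_V$ be the event that the final set of queries is not sparse. The laws $\mathsf P_{V,b}$ and $\mathsf P'_{V,b}$ can be coupled to agree outside $\mathcal N_V$. Hence
\[
\TV(\mathsf P_{V,b},\mathsf U)\le\mathsf P'_{V,b}(\mathcal N_V)+\TV(\mathsf P'_{V,b},\mathsf U)\le\mathsf U(\mathcal N_V)+0.114 .
\]

Under $\mathsf U$ the queries are independent of $V$. Three distinct positions of one table determine two linearly independent differences, so they lie in a common cell with probability at most $M^{-2}$. Thus $\E_V\,\mathsf U(\mathcal N_V)\le\binom q3M^{-2}<0.001$.

After averaging over $V$, the transcript is within $0.12$ of $\mathsf U$ for each value of $b$. The two transcript laws are therefore at distance less than $1/3$, and the same holds for every mixture of trees. This rules out error $1/3$.

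For the last claim, take the largest $M$ with $2M^2\le r$ and pad the input. Bounded values of $r$ are covered by the function $x_1$, which one query computes exactly with order $1$.
\end{proof}

\section{Conclusion}\label{sec6}

The order of the measurement determines the largest advantage available to a fixed number of quantum queries. With $t$ queries and order $r$, the classical cost is $N^{1-1/t}r^{1/(2t)}$ up to logarithmic factors. With one query the input length drops out, because the algorithm can be compressed to $O(r)$ bits, and the cost is $\Theta(\sqrt{r/\log r})$ at error $1/4$.

Three gaps remain. For $t\ge2$, the upper and lower bounds differ by a power of $\log N$. At error $1/3$, our lower bound uses $2t$ queries rather than $t$, so the optimal exponent for an even number $Q$ of queries lies between $1-1/Q$ and $1-1/(2Q)$. Closing this gap with our method would require applying each layer with one query and almost no loss. Finally, the cost of one exact query lies between $\Omega(r^{1/3})$ and $O(\sqrt{r/\log r})$, and the conjecture of Girish and Servedio that extremal Forrelation needs $\widetilde\Omega(\sqrt N)$ adaptive queries remains open.

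\end{document}
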